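# Quantized Motion of Surface-Bound Atoms without a Phonon Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motional states of atoms bound to a hot optical nanofiber have been predicted to be resolvable only if the fiber forms a phonon cavity a few micrometers long. Here, we show that no cavity is required within the same model of flexural vibrations. We prove a bound on the loss of motional coherence that holds to all orders in the thermal displacement, for any radial potential and any fiber tension. For adsorbed cesium on an infinitely long fiber at room temperature, it limits the linewidth to about 2% of the line spacing. The bound extends, with an explicit error, to cavities of millimeter length. We further show that the dephasing term behind the earlier length limit cancels in long fibers. Short-wavelength phonons at the surface lie outside the model and remain an obstacle.

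---

Atoms held by the dispersion force of a waveguide would couple strongly to guided light, and their motional spectrum would measure the atom-surface potential. Experiments with nanofibers have used surface forces for trapping at about 650 nm [1] and have observed surface-induced broadening from much smaller distances [2]. Whether atoms bound directly to the surface have resolvable motional states depends on the thermal vibrations of the solid. Phonon-induced transition rates are known at lowest order for planar surfaces [3,4] and for nanofiber traps, where flexural modes dominate [5]. The most complete prediction for surface-bound atoms is due to Hümmer, Romero-Isart, Rauschenbeutel, and Schneeweiss [6]. They found resolved lines in a phonon cavity of length $L=5\,\mu$m and quality factor $Q=100$. Their linewidth is set by a dephasing rate proportional to $T^2L^8Q$, from which they concluded that the fiber must be mechanically optimized. This is a severe requirement, since ordinary nanofibers are millimeters long and the signal is proportional to $L$.

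Here, we remove this requirement. The thermal displacement of a long fiber far exceeds the width of the adsorption well, so we do not expand in it. Instead, we bound the exact evolution, which covers depopulation, dephasing, and line shifts together. Coordinates that follow a vibrating surface, and cancellations between first- and second-order couplings, are familiar from electrons on helium [7,8]. Our proof uses the stochastic Liouville equation [9,10] and the Dirichlet-form estimates developed for Markov processes [11,12]. Its new element is a trial state in which each group of lobes of the wave function follows the surface with its own bandwidth. Related recent work on colored noise treats qubit fidelities [13] and escape from traps [14].

We adopt the model of Ref. [6]. An atom of mass $M$ moves radially in the potential $V(x-u)$, where $u(t)$ is the flexural displacement of the surface beneath it. Axial and azimuthal motion are neglected. Since the thermal occupation of the phonons is large, we treat $u$ as a classical Gaussian process that is unaffected by the atom. In the frame that moves with the surface, the Hamiltonian is exactly

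$$\hat H(t)=\hat H_0-v(t)\,\hat p,\qquad \hat H_0=\frac{\hat p^2}{2M}+V(\hat x),\tag{1}$$

with $v=\dot u$. The bound states $|\nu\rangle$ of $\hat H_0$ have energies $\hbar\omega_\nu$ and real wave functions $\psi_\nu$.

A fiber of radius $R$, density $\rho$, and Young's modulus $Y$ has mass per length $\mu=\rho\pi R^2$ and flexural dispersion $\omega_q=aq^2$, with $a=(R/2)\sqrt{Y/\rho}$. Without a cavity, the phonons are traveling waves, and the surface velocity has the correlation function (Sec. S1)

$$\overline{v(t)v(0)}=K\sqrt{\frac{\pi}{|t|}},\qquad K=\frac{k_BT}{2\pi\mu\sqrt{(2+1/Q)\,a}}.\tag{2}$$

The overline denotes the thermal average. The fiber therefore enters through the single rate $\Gamma_0\equiv(MK/\hbar)^2$.

For equally occupied states, as assumed in Ref. [6], the shape of the sideband $\nu\leftrightarrow\nu'$ is the Fourier transform of the coherence

$$g(t)=e^{i(\omega_{\nu'}-\omega_\nu)t}\;\overline{\langle\nu'|\hat U(t)|\nu'\rangle\langle\nu|\hat U(t)|\nu\rangle^*}.\tag{3}$$

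Here, $\hat U$ is the exact propagator of Eq. (1). A Lorentzian of full width $\Gamma$ corresponds to $g=e^{-\Gamma t/2}$.

To state the bound, we choose any nodes $x_1>\dots>x_{N-1}$ of $\psi_\nu$ with $x_1\le\langle x\rangle$. They divide the axis into intervals $I_1,\dots,I_N$, counted toward the surface. Let $X_0$ be the position variance, $X_k=\int_{-\infty}^{x_k}(x-x_k)^2\psi_\nu^2\,dx$, and $X_N=0$. The shares of $I_k$ in the probability and in the two variances are

$$P_k=\int_{I_k}\psi_\nu^2\,dx,\qquad \Delta p_k^2=\hbar^2\int_{I_k}\psi_\nu'^2\,dx,\qquad \Delta x_k^2=X_{k-1}-X_k.\tag{4}$$

We require the frequencies $\Omega_k\equiv\Delta p_k/(M\Delta x_k)$ to be nondecreasing in $k$. The choice $N=1$ is always allowed. We then define

$$\Gamma^*_\nu=\frac{16}{3}\sum_k\frac{\Delta x_k\Delta p_k}{\hbar}\sqrt{\Gamma_0\Omega_k}+\Big(48\,\Gamma_0\sum_kP_k\Omega_k\Big)^{1/2}+8\Gamma_0.\tag{5}$$

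Our main result, proved in Sec. S2, is that for all $t\ge0$ and all coupling strengths

$$\boxed{\,1-\operatorname{Re}g(t)\le\frac{\Gamma^*_{\nu'\nu}}{2}\left(\sqrt t+\sqrt{t_0}\right)^2,\qquad \Gamma^*_{\nu'\nu}=\left(\sqrt{\Gamma^*_{\nu'}}+\sqrt{\Gamma^*_{\nu}}\right)^2.}\tag{6}$$

Here, $t_0=3/(2\Omega_1)$, with the smaller $\Omega_1$ of the two states. For the states below, $t_0$ is a fraction of an oscillation period. If the fiber is under arbitrary tension, Eq. (6) holds with $\Gamma^*$ multiplied by $\pi/2$.

A Lorentzian line compatible with Eq. (6) for $t_0\ll t\ll1/\Gamma^*_{\nu'\nu}$ cannot be wider than $\Gamma^*_{\nu'\nu}$. In this sense, $\Gamma^*_{\nu'\nu}$ bounds the linewidth. There is also a statement that assumes no line shape. In a spectrum taken from records of duration $t_m$, the peak height relative to that of an unbroadened line is

$$\mathcal P=\frac{2}{t_m}\int_0^{t_m}\Big(1-\frac{t}{t_m}\Big)\operatorname{Re}g\,dt\ \ge\ 1-\frac{\Gamma^*_{\nu'\nu}}{2}\Big(\sqrt{t_m/3}+\sqrt{t_0}\Big)^2.\tag{7}$$

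This follows from Eq. (6) and Minkowski's inequality. The bound is nearly optimal: the harmonic oscillator shows that the coefficient $16/3$ cannot be lowered by more than a factor of 1.2 (Sec. S4).

We now turn to the case study of Ref. [6], cesium on a silica fiber with $R=305$ nm. At 300 K, $\Gamma_0=2.6\times10^{-3}\,\mathrm{s}^{-1}$. We label adsorbed states by the number $n$ of levels that separate them from the continuum. A semiclassical evaluation of Eq. (4) gives (Sec. S4)

$$\Gamma^*_\nu\simeq\left(0.90\,n^{7/2}+2.5\,n^{5/2}\right)\mathrm{s}^{-1},\qquad \Delta\omega\simeq56\,n^4\,\mathrm{s}^{-1}\tag{8}$$

for $10\le n\le20$, where $\Delta\omega$ is the spacing between adjacent nearest-neighbor sidebands.

**Table I.** Semiclassical frequencies and widths, divided by $2\pi$, in kHz. The fourth column is our evaluation of the dephasing formula of Ref. [6].

| State (binding energy) | Transition frequency | Spacing $\Delta\omega$ | Ref. [6], 5 μm cavity | $\Gamma^*_{\nu'\nu}$, no cavity |
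|---|---|---|---|---|
| Adsorbed, $n=10$ (0.30 MHz) | 179 | 90 | 6.4 | 2.4 |
| Adsorbed, $n=14$ (2.2 MHz) | 964 | 344 | 94 | 7.1 |
| Adsorbed, $n=20$ (19 MHz) | 5740 | 1430 | 1600 | 23 |
| Hybrid, $261\leftrightarrow262$, 420 K | 327 | 39 | 2.4 | 8 |

Every transition in Table I satisfies the resolution criterion $\Gamma<\Delta\omega$ without a cavity. For the adsorbed states, the upper bound lies below the width predicted for the optimized cavity. The ratio $\Gamma^*/\Delta\omega$ also falls with binding energy, so that states near 20 MHz, which were unresolved in Ref. [6], are resolved. For $t_m=2\pi/\Delta\omega$, Eq. (7) gives $\mathcal P>0.9$ for the adsorbed states. It gives $\mathcal P>0.6$ in the hybrid light- and surface-induced potential.

The result carries over to a fiber with reflecting ends, because echoes from the ends take time to return. Consider the cavity model of Ref. [6] with $Q\ge3$ and an atom at distance $d$ from the nearer end. We prove in Sec. S3 that its coherence $g_L$ obeys

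$$|g_L(t)-g(t)|\le3\sqrt{Qy}\;e^{-y},\qquad y=\frac{d^2}{2.4\,Qat},\tag{9}$$

whenever $y\ge3$ and the right-hand side is at most $1/2$. Take $n=14$, $Q=100$, and $d\ge2.5$ mm. The error is then below 0.004 for all $t\le2\pi/\Delta\omega$. The line is therefore resolved at the center of a 5 mm cavity, which is a thousand times longer than that of Ref. [6]. It is also resolved throughout the interior of any longer cavity.

The $L^8$ law fails because it rests on an incomplete second order. A mode $u_0\cos\Omega t$ shifts a level both through $V''u^2/2$ at first order and through $-V'u$ at second order. The dephasing rate of Ref. [6] contains only the former. Their sum is (Sec. S3)

$$\delta E_\nu=-\frac{M\Omega^2u_0^2}{4}-\frac{M^2\Omega^4u_0^2}{2\hbar}\sum_m\frac{\omega_{m\nu}|x_{m\nu}|^2}{\omega_{m\nu}^2-\Omega^2},\tag{10}$$

where $\omega_{m\nu}=\omega_m-\omega_\nu$. The shift vanishes for a static displacement, as translation invariance demands, and its first term is common to all levels. Once the fundamental mode is slower than the atomic motion, the dephasing it causes scales as $L^{-8}$ rather than $L^8$.

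These results concern the flexural band, whose quadratic dispersion we extend to all wave numbers, as does Ref. [6]. Neither treatment describes the terahertz phonons that the atom meets at the repulsive wall [4]. If a collision with the wall is elastic with probability $P_{\rm el}$, a transition of frequency $\omega$ acquires an additional width of about $(\omega/\pi)\ln(1/P_{\rm el})$. Resolution then requires $P_{\rm el}\gtrsim e^{-5\pi/n}$, about one third for $n=14$. A crude sudden-collision estimate, with an assumed atomic vibration amplitude of 10 pm, gives a Debye-Waller exponent of order $10^3$ for cesium on bare silica. This channel may well prevent an observation in that system, with or without a cavity, and we do not claim otherwise.

In summary, we have bounded the motional decoherence caused by flexural phonons to all orders and found that these phonons do not obscure the quantized motion of surface-bound atoms on a long, hot fiber. The limit on the fiber length, and hence on the atom number, is lifted. The bound applies equally to radial potentials with an optical barrier that moves with the fiber. Experimental effort is better spent on the collision with the surface than on the mechanics of the waveguide.

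---

# Supplemental Material

In Sec. S1, we derive the statistics of the surface motion. In Sec. S2, we prove Eq. (6). In Sec. S3, we treat phonon cavities and derive Eqs. (9) and (10). In Sec. S4, we evaluate the bound. Semiclassical approximations enter only in Sec. S4.

## S1. Nanofiber Vibrations

We include tension through $\omega_q^2=c^2q^2+a^2q^4$ and give each mode the viscous damping rate $\kappa_q=aq^2/Q$. For $c=0$, all modes have quality factor $Q$. Equipartition yields

$$\int_0^\infty e^{-zt}\,\overline{v(t)v(0)}\,dt=\frac{k_BT}{\mu}\int\frac{dq}{2\pi}\frac{z}{z^2+\kappa_qz+\omega_q^2}=\frac{\pi K}{\sqrt{z+\gamma_0}},\tag{S1}$$

where $\gamma_0=c^2/[(2+1/Q)a]$. We have used $\int dq\,(A+Bq^2+a^2q^4)^{-1}=\pi[A(B+2a\sqrt A)]^{-1/2}$. Inverting the transform gives

$$\overline{v(t)v(0)}=\int_{\gamma_0}^\infty e^{-\gamma|t|}\,ds(\gamma),\qquad ds=\frac{K\,d\gamma}{\sqrt{\gamma-\gamma_0}},\tag{S2}$$

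which is Eq. (2) for $c=0$. The weight $ds$ is positive. The velocity therefore has the statistics of a superposition of independent Ornstein-Uhlenbeck processes, even though the individual phonon modes are underdamped.

For $c=0$, we will need the three integrals

$$\int_{\gamma<\Omega}ds=2K\Omega^{1/2},\qquad\int_{\gamma<\Omega}\gamma\,ds=\tfrac23K\Omega^{3/2},\qquad\int_{\gamma\ge\Omega}\frac{ds}{\gamma}=2K\Omega^{-1/2}.\tag{S3}$$

With tension and $\theta=\gamma_0/\Omega\le1$, they are multiplied by $\sqrt{1-\theta}$, $(1+2\theta)\sqrt{1-\theta}$, and $\arcsin(\sqrt\theta)/\sqrt\theta$, respectively. For $\theta>1$, the factors are $0$, $0$, and $\pi/(2\sqrt\theta)$. Hence they never exceed $1$, $\sqrt2$, and $\pi/2$.

## S2. Linewidths without a Cavity

We cap the repulsive wall at an arbitrarily large height, so that $V$ is bounded and Lipschitz continuous. The amplitude $\langle\nu|\hat U(t)|\nu\rangle$ is then a bounded, continuous functional of the path $u$.

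It suffices to treat a finite sum $v=\sum_jv_j$ of independent stationary Ornstein-Uhlenbeck processes with $\overline{v_j(t)v_j(0)}=s_je^{-\gamma_j|t|}$. To recover Eq. (S2), we discretize $ds$, round each rate upward, and refine. The covariances of $u$ converge, and $\overline{[u(t)-u(t')]^2}\le\text{const}\,|t-t'|^{3/2}$ holds uniformly. The paths therefore converge in distribution, and the bound passes to the limit.

### A. Dressed States

We fix $\nu$ and write $\psi=\psi_\nu$. To each noise component, we assign the function

$$\chi_j(x)=\begin{cases}x-\langle x\rangle,&\gamma_j<\Omega_1,\\ \min(x-x_k,0),&\Omega_k\le\gamma_j<\Omega_{k+1},\\0,&\gamma_j\ge\Omega_N.\end{cases}\tag{S4}$$

On $I_k$, the slow components ($\gamma_j<\Omega_k$) have $\chi_j'=1$, and the fast components ($\gamma_j\ge\Omega_k$) have $\chi_j=0$. By Eq. (4),

$$\int\chi_j^2\psi^2\,dx=\sum_{k:\,\Omega_k>\gamma_j}\Delta x_k^2.\tag{S5}$$

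The dressed state depends on the instantaneous values $\mathbf v=(v_j)$:

$$\Psi(\mathbf v;x)=e^{i\phi}\psi(x),\qquad\phi=\frac M\hbar\sum_jv_j\chi_j(x).\tag{S6}$$

On $I_k$, this is a Galilean boost by the slow velocity $w_k=\sum_{\gamma_j<\Omega_k}v_j$, and it does not depend on the fast components. The phase has kinks only at nodes of $\psi$. Hence $\Psi'=e^{i\phi}(\psi'+i\phi'\psi)$ is continuous, and $\hat H_0\Psi$ contains no delta functions. Using $\hat p\,e^{i\phi}=e^{i\phi}(\hat p+Mw_k)$, we find on $I_k$

$$(\hat H-\hbar\omega_\nu)\Psi=-e^{i\phi}\Big[(v-w_k)(\hat p+Mw_k)+\tfrac12Mw_k^2\Big]\psi.\tag{S7}$$

### B. Evolution of the Atomic Motion

For wave functions that depend on $\mathbf v$, let $(\cdot,\cdot)$ be the scalar product averaged over the stationary Gaussian distribution of $\mathbf v$, with norm $\|\cdot\|$. Let $\Phi_t(\mathbf v)$ be the average of $e^{i\omega_\nu t}\hat U(t)\Psi(\mathbf v(0))$ over all noise histories with $\mathbf v(t)=\mathbf v$. The noise is a reversible Markov process, so $\Phi_t$ obeys the exact stochastic Liouville equation [9,10]

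$$\partial_t\Phi_t=\sum_j\gamma_j\left(s_j\partial_j^2-v_j\partial_j\right)\Phi_t-\frac i\hbar(\hat H-\hbar\omega_\nu)\Phi_t,\qquad\Phi_0=\Psi,\tag{S8}$$

where $\partial_j=\partial/\partial v_j$. Gaussian integration by parts, $\overline{v_jf}=s_j\overline{\partial_jf}$, gives

$$\frac{d}{dt}\|\Phi_t\|^2=-2\mathcal D_t,\qquad\mathcal D_t\equiv\sum_j\gamma_js_j\|\partial_j\Phi_t\|^2.\tag{S9}$$

We follow the amplitude $A(t)=(\Psi,\Phi_t)$, which starts at $A(0)=1$. Since $|A|\le\|\Phi_t\|$, Eq. (S9) implies

$$\int_0^t\mathcal D_{t'}\,dt'\le\tfrac12\left(1-|A(t)|^2\right)\le|1-A(t)|.\tag{S10}$$

Next, we compute $\dot A$ from Eqs. (S7) and (S8). On $I_k$, the factor $v-w_k$ is the sum of the fast components, while $e^{i\phi}(\hat p+Mw_k)\psi$ is independent of them. Integration by parts therefore puts the derivative on $\Phi_t$ alone:

$$\dot A=\frac i\hbar\sum_js_j\left(M\gamma_j\chi_j\Psi+\Lambda_j,\ \partial_j\Phi_t\right)+\frac{iM}{2\hbar}\sum_k\left(1_{I_k}w_k^2\Psi,\ \Phi_t\right).\tag{S11}$$

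Here, $1_{I_k}$ is the indicator function of $I_k$, and

$$\Lambda_j=\sum_{k:\,\Omega_k\le\gamma_j}1_{I_k}e^{i\phi}(\hat p+Mw_k)\psi.$$

The functions $\chi_j\Psi$ and $\Lambda_j$ have disjoint supports. Because $\psi$ is real, the interval $I_k$ contributes $\Delta p_k^2+M^2P_kW_k$ to $\|\Lambda_j\|^2$, where $W_k=\overline{w_k^2}$. With $\overline{w_k^4}=3W_k^2$ and $\|\Phi_t\|\le1$, the Cauchy-Schwarz inequality yields $|\dot A|\le b\sqrt{\mathcal D_t}+r$, where

$$b^2=\frac1{\hbar^2}\sum_k\Big[M^2\Delta x_k^2\sum_{\gamma_j<\Omega_k}s_j\gamma_j+\left(\Delta p_k^2+M^2P_kW_k\right)\sum_{\gamma_j\ge\Omega_k}\frac{s_j}{\gamma_j}\Big],$$

$$r=\frac{M}{2\hbar}\Big(3\sum_kP_kW_k^2\Big)^{1/2}.\tag{S12}$$

We integrate over time and apply the Cauchy-Schwarz inequality together with Eq. (S10):

$$|1-A|\le b\sqrt{t\,|1-A|}+rt\le\tfrac12b^2t+\tfrac12|1-A|+rt.$$

Hence

$$|1-A(t)|\le(b^2+2r)\,t.\tag{S13}$$

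No assumption was needed about the atom after it leaves the state $\nu$. Transitions to deep levels and to the continuum are included.

### C. Coherence of Transitions

In the continuum limit with $c=0$, Eq. (S3) gives

$$b^2=\frac K{\hbar^2}\sum_k\Big[\tfrac23M^2\Delta x_k^2\Omega_k^{3/2}+2\Delta p_k^2\Omega_k^{-1/2}\Big]+4\Gamma_0,\qquad r^2=3\Gamma_0\sum_kP_k\Omega_k.\tag{S14}$$

Inserting $\Omega_k=\Delta p_k/(M\Delta x_k)$, we find $2b^2+4r=\Gamma_\nu^*$. The mean-square distance between $e^{i\omega_\nu t}\hat U\Psi(\mathbf v(0))$ and $\Psi(\mathbf v(t))$ equals $2(1-\operatorname{Re}A)$. By Eq. (S13), it is at most $\Gamma^*_\nu t$.

To return to the undressed state, we use $|e^{i\phi}-1|\le|\phi|$ and Eq. (S5):

$$\|\Psi-\psi\|^2\le\frac{M^2}{\hbar^2}\sum_k\Delta x_k^2W_k=2\sum_k\frac{\Delta x_k\Delta p_k}{\hbar}\frac{\sqrt{\Gamma_0\Omega_k}}{\Omega_k}\le\frac{3\Gamma_\nu^*}{8\Omega_1}\le\frac{\Gamma_\nu^*t_0}{4}.\tag{S15}$$

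This replacement is made once at time $0$ and once at time $t$. The triangle inequality gives

$$\eta_\nu\equiv\Big(\overline{\textstyle\int|e^{i\omega_\nu t}\hat U\psi_\nu-\psi_\nu|^2dx}\Big)^{1/2}\le\sqrt{\Gamma_\nu^*}\left(\sqrt t+\sqrt{t_0}\right).\tag{S16}$$

Finally, let $|\tilde\nu\rangle=e^{i\omega_\nu t}\hat U|\nu\rangle$. The mean-square Hilbert-Schmidt norm of

$$|\tilde\nu'\rangle\langle\tilde\nu|-|\nu'\rangle\langle\nu|=\left(|\tilde\nu'\rangle-|\nu'\rangle\right)\langle\tilde\nu|+|\nu'\rangle\left(\langle\tilde\nu|-\langle\nu|\right)$$

equals $2(1-\operatorname{Re}g)$ and is at most $(\eta_{\nu'}+\eta_\nu)^2$. This proves Eq. (6).

Under tension, the factors listed below Eq. (S3) increase $b^2$ by at most $\pi/2$. They do not increase $r$ or $W_k$. This proves the statement about tension.

## S3. Linewidths in a Phonon Cavity

### A. Echoes from the Ends

The cavity modes are $\sin(q_mz)$ with $q_m=m\pi/L$ and $\omega_m=aq_m^2$ [6]. Let $\cos\vartheta=1/(2Q)$. For $t>0$, the normalized velocity correlation of mode $m$ is $\operatorname{Im}[e^{i\vartheta}\exp(-\omega_me^{i\vartheta}t)]/\sin\vartheta$. Poisson summation gives the correlation at the position $z_0$ of the atom:

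$$\mathcal C_L(t)=\frac{k_BT}{\mu\sin\vartheta}\operatorname{Im}\frac{e^{i\vartheta}}{\sqrt{4\pi\zeta}}\sum_{j\in\mathbb Z}\left[e^{-j^2L^2/\zeta}-e^{-(z_0+jL)^2/\zeta}\right],\qquad\zeta=ae^{i\vartheta}t.\tag{S17}$$

The first term with $j=0$ is the correlation $\mathcal C(t)$ of Eq. (2). The other terms are echoes, and we call their sum $\delta\mathcal C$.

An echo with length $d'=|jL|$ or $|z_0+jL|$ has the envelope $2\mathcal C(t)e^{-d'^2/(2Qat)}$, since $\sin(\vartheta/2)\ge1/2$. Its derivative is bounded by this envelope times $[1/2+d'^2/(at)]/t$. The echoes can be ordered in pairs such that $d'\ge ld$ in the $l$th pair.

We now fix $t$ and set $\tau=1.2\,t$, so that $y=d^2/(2Qa\tau)$. For $y\ge3$, all these bounds increase with time on $(0,\tau]$ and decrease with $d'$. Summing over $l$, we obtain for $|t'|\le\tau$

$$|\delta\mathcal C(t')|\le B\equiv4.01\,K\sqrt{\pi/\tau}\,e^{-y},\qquad|\delta\dot{\mathcal C}(t')|\le\frac B\tau\left(\tfrac12+2Qy\right).\tag{S18}$$

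### B. Comparison with the Open Fiber

Let $f$ equal 1 on $[0,t]$ and fall linearly to zero over a margin $t/10$ on each side. The kernel $\mathcal K(t',t'')=f(t')f(t'')\,\delta\mathcal C(t'-t'')$ is supported on a square of side $\tau$. Since $|\dot f|\le12/\tau$ and $Qy\ge9$,

$$\|\mathcal K\|_2\le\tau B,\qquad\|\partial_{t'}\mathcal K\|_2\le(12.5+2Qy)B\le3.5\,QyB.$$

The velocity of the open fiber is white noise passed through the filter $S^{1/2}$, with $S(\omega)=\sqrt2\pi K|\omega|^{-1/2}$. Suppose that we change the covariance of the white noise from $1$ to $1+\Xi$, where $\Xi=S^{-1/2}\mathcal KS^{-1/2}$. The filtered process then has exactly the statistics of the cavity on $[0,t]$.

We bound the Hilbert-Schmidt norm of $\Xi$ in the frequency domain. Using $|\omega\omega'|^{1/2}\le(|\omega|+|\omega'|)/2$, the symmetry of $\mathcal K$, and the Cauchy-Schwarz inequality,

$$\|\Xi\|_{\rm HS}^2\le\frac{\|\mathcal K\|_2\,\|\partial_{t'}\mathcal K\|_2}{2\pi^2K^2}\le9\,Qy\,e^{-2y}.\tag{S19}$$

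If $\|\Xi\|_{\rm HS}\le1/2$, then $1+\Xi$ is positive. In terms of the eigenvalues $\lambda_i$ of $\Xi$, the relative entropy of the two Gaussian measures is $\frac12\sum_i[\lambda_i-\ln(1+\lambda_i)]\le\frac12\|\Xi\|_{\rm HS}^2$. Pinsker's inequality bounds their $L^1$ distance by the square root of twice the relative entropy, hence by $\|\Xi\|_{\rm HS}$. The quantity averaged in Eq. (3) has modulus at most 1 and depends only on $v$ in $[0,t]$. This proves Eq. (9).

### C. Cancellation of the Dephasing Term

For $u=u_0\cos\Omega t$, the complete second-order shift in the laboratory frame is

$$\delta E_\nu=\frac{u_0^2}{4}\Big[\langle\nu|V''|\nu\rangle-\frac2\hbar\sum_m\frac{\omega_{m\nu}|V'_{m\nu}|^2}{\omega_{m\nu}^2-\Omega^2}\Big].\tag{S20}$$

The sum includes the continuum, as a principal value where necessary. The commutators of $\hat H_0$ with $\hat x$ and $\hat p$ give $|V'_{m\nu}|=M\omega_{m\nu}^2|x_{m\nu}|$ [4] and the sum rules

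$$\langle\nu|V''|\nu\rangle=\frac{2M^2}{\hbar}\sum_m\omega_{m\nu}^3|x_{m\nu}|^2,\qquad\sum_m\omega_{m\nu}|x_{m\nu}|^2=\frac{\hbar}{2M}.$$

We insert $\omega^5/(\omega^2-\Omega^2)=\omega^3+\omega\Omega^2+\omega\Omega^4/(\omega^2-\Omega^2)$ into Eq. (S20). The first term cancels $\langle\nu|V''|\nu\rangle$, and the other two give Eq. (10).

In the regime of Ref. [6], the dephasing rate is proportional to the square of the differential shift times $Q/\Omega$. For the fundamental mode, $u_0^2\propto L^3$ and $\Omega\propto L^{-2}$. Keeping only $V''$ gives $L^8$, whereas Eq. (10) gives $L^{-8}$ for $\Omega\ll|\omega_{m\nu}|$.

## S4. Linewidths in the Case Study

We use the parameters of Ref. [6]: $M=2.21\times10^{-25}$ kg, $\rho=2.20$ g/cm³, $Y=72.6$ GPa, and $V=-Cx^{-3}+Dx^{-12}$ with $C/h=1.18$ THz nm³ and $D/h=96.5$ kHz nm¹². Then $a=8.76\times10^{-4}$ m²/s and $\beta\equiv2MC/\hbar^2=31.1\,\mu$m. The wall lies at $x_w=(D/C)^{1/9}=0.163$ nm. The well holds $\sqrt{\beta/x_w}\,\mathrm B(\frac1{18},\frac32)/(9\pi)\simeq269$ states, where $\mathrm B$ is the beta function.

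Semiclassically, a state with oscillation frequency $\omega$ has the density $M\omega/[\pi p(x)]$, where $p(x)$ is the classical momentum. An interval containing $\ell_k$ lobes thus has $\Delta p_k^2=\ell_kM\hbar\omega$. The first term of Eq. (5) becomes

$$\frac{16}{3}\frac{M\sqrt{\Gamma_0}}{\hbar}\Big(\frac{\hbar\omega}{M}\Big)^{3/4}\sum_k\ell_k^{3/4}\Delta x_k^{1/2}.\tag{S21}$$

For neighboring states, we use $\Gamma^*_{\nu'\nu}\simeq4\Gamma^*_\nu$.

### A. Adsorbed Atoms

With $F=\mathrm B(\frac56,\frac12)=2.2405$, near-threshold quantization [15] gives the outer turning point $x_t=\beta(F/\pi n)^2$. The binding energy is $h\times0.299\,n^6$ Hz. Hence $\omega=11.3\,n^5\,\mathrm s^{-1}$ and $\Delta\omega=5\omega/n$.

In terms of $\xi=x/x_t$, the density is $(3/F)\,\xi^{3/2}(1-\xi^3)^{-1/2}$, with variance $0.0402$. A cut at small $\xi$ has $n(2\xi^{-1/2}/F-1)$ lobes outside it. The probability inside it is $0.536\,\xi^{5/2}$, and $X=0.0680\,\xi^{9/2}x_t^2$. Cutting at the nodes nearest to $\xi=1/4$, $1/16$, and $1/64$, we obtain the following shares.

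| $k$ | $\ell_k/n$ | $\Delta x_k^2/x_t^2$ | $P_k$ | $\Omega_k/\omega$ |
|---|---|---|---|---|
| 1 | 0.788 | $4.00\times10^{-2}$ | 0.983 | 1.83 |
| 2 | 1.78 | $1.33\times10^{-4}$ | $1.63\times10^{-2}$ | 47.7 |
| 3 | 3.57 | $2.59\times10^{-7}$ | $5.07\times10^{-4}$ | $1.53\times10^3$ |
| 4 | $269/n-7.14$ | $5.1\times10^{-10}$ | $1.6\times10^{-5}$ | $6.3\times10^4$ for $n=14$ |

For $10\le n\le20$, the sum in Eq. (S21) is $(0.63\pm0.02)\,n^{3/4}x_t^{1/2}$, and $\sum_kP_k\Omega_k=(4.4\pm0.3)\,\omega$. This gives Eq. (8).

The dephasing rate of Ref. [6] is

$$\Gamma^{(2)}=\frac{32}{\pi^{12}}\frac{k_B^2T^2L^8Q}{\hbar^2R^9}\sqrt{\frac{\rho}{Y^5}}\left[\langle\nu'|V''|\nu'\rangle-\langle\nu|V''|\nu\rangle\right]^2.\tag{S22}$$

For weakly bound states, $\langle\nu|V''|\nu\rangle=J\omega/2\pi$, where the integral over the threshold orbit is

$$J=\oint V''dt=\frac{\sqrt{2MC}}{9\,x_w^{5/2}}\left[156\,\mathrm B(\tfrac{23}{18},\tfrac12)-12\,\mathrm B(\tfrac5{18},\tfrac12)\right]=4.07\times10^{-11}\ \mathrm{kg/s}.$$

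The bracket in Eq. (S22) is therefore $J\Delta\omega/2\pi$ in magnitude, which gives the fourth column of Table I.

### B. Hybrid Potential

For the transition $261\leftrightarrow262$, Ref. [6] reports $\omega=2\pi\times327$ kHz and $\Delta\omega=2\pi\times39$ kHz at $T=420$ K. We cut at 20, 5, and 1.25 nm, where the dispersion force dominates. The number of lobes inside a cut at $x$ is $269-(2/\pi)\sqrt{\beta/x}$. This gives $\ell_k\simeq(18,25,50,168)$ and $\Delta x_{2,3,4}\simeq(0.53,0.023,0.001)$ nm.

For the outer interval, we estimate $\Delta x_1=60$ nm. This is the spread of a uniform distribution with the mean distance of about 100 nm quoted in Ref. [6]. The sum in Eq. (S21) is then $81\ \mathrm{nm}^{1/2}$, and $\sum_kP_k\Omega_k=7.5\times10^6\,\mathrm s^{-1}$. Hence $\Gamma_\nu^*\simeq1.3\times10^4\,\mathrm s^{-1}$. Doubling $\Delta x_1$ would raise this value by only 30%.

### C. Sharpness of the Bound

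At weak coupling, a state decays at the one-phonon rate

$$\Gamma_\nu^{(1)}=\sqrt2\pi\,\frac{M\sqrt{\Gamma_0}}{\hbar}\sum_m|x_{m\nu}|^2|\omega_{m\nu}|^{3/2}.\tag{S23}$$

For $Q\gg1$, this agrees with the traveling-phonon formula of Ref. [6]. Any rate for which Eq. (S16) holds must be at least this large as $\Gamma_0\to0$.

For a harmonic trap, Eq. (S23) gives $\sqrt2\pi(\nu+\frac12)\sqrt{\Gamma_0\omega}$. Equation (5) with $N=1$ gives $[\frac{16}3(\nu+\frac12)+\sqrt{48}]\sqrt{\Gamma_0\omega}$ to leading order in $\Gamma_0$. The ratio tends to $16/(3\sqrt2\pi)=1.20$ for large $\nu$.

For adsorbed atoms, the orbit near the wall is $x\propto|t|^{2/5}$, and its $l$th harmonic has an amplitude of approximately $0.135\,x_t\,l^{-7/5}$. Equation (S23) then gives the estimate $\Gamma_\nu^{(1)}\approx0.6\,n^{7/2}\,\mathrm s^{-1}$. The all-orders bound in Eq. (8) is thus within a factor of two of the one-phonon rate.
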